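# A short proof of the continuation of degenerate periodic orbits from lower dimensional resonant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sansottera, Danesi, Penati and Paleari construct a normal form near a completely resonant elliptic torus, continue its periodic orbits to the full system, and locate their Floquet multipliers. We give a short self-contained proof of all three steps, with no recursive estimates and no resolvent theory. Their continuation theorem is false as printed, because it assumes a bound on eigenvalues where a bound on singular values is needed. We give a counterexample and prove the corrected theorem in a larger, optimal range of exponents.

## 1. Introduction

### Previous results

Poincaré [6] proved that periodic orbits on a resonant torus survive at nondegenerate critical points of the averaged perturbation. Penati, Sansottera and Danesi [2] treated degenerate critical points on maximal tori, using a normal form of arbitrary order $r$. Sansottera, Danesi, Penati and Paleari [1] extended this to elliptic lower dimensional tori. In the numbering of the arXiv version, their result has three parts:

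- a normal form (Proposition 2.1);
- continuation of its periodic orbits (Theorem 2.1);
- a description of the Floquet multipliers (Theorem 2.2, refined in Theorem 2.3 and Corollary 2.1).

Their proof composes five Lie series at each order and follows every term through recursive formulas. These terms are bounded by a scheme of estimates whose proof is to be adapted from [2]. The argument ends with the Newton–Kantorovich theorem and an appendix on resolvents.

I know of no other proof of the whole result. The paper [3] treats the nondegenerate and the completely degenerate cases by expanding the period map, and [4] applies the theorems of [1]. For general periodic systems, Cândido, Llibre and Novaes [5] obtain existence by Lyapunov–Schmidt reduction, higher order bifurcation functions and Brouwer degree.

### What is new

**A simpler proof.** The five normal form conditions of [1] amount to a symmetry of the 2-jet of the Hamiltonian along the torus, together with a condition on the frequency. Grading by ordinary degree, instead of the weighted degree of [1], we meet all of them by inverting one triangular operator. A single flow then replaces the $5r$ transformations, and the scheme of estimates is not needed. Continuation takes one contraction. No proof below uses a result of [1]–[5].

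**A necessary correction.** Theorem 2.1 of [1] assumes that the eigenvalues of a matrix $N_{11}$ have modulus $\gtrsim|\varepsilon|^\alpha$. Its proof needs $\|N_{11}^{-1}\|\lesssim|\varepsilon|^{-\alpha}$. This is deduced from Lemma A.1 of [1], which bounds the norm of a matrix in terms of its spectral radius and fails for nilpotent matrices. The gap cannot be filled: Example 1 satisfies all the printed hypotheses and has no nearby periodic orbit.

We therefore assume the bound on the inverse. Under it we obtain the conclusions of Theorems 2.1 and 2.2 for $2\alpha<r+2$, whereas [1] requires $2\alpha<r+1$. We also show what the printed eigenvalue hypothesis does imply. Proposition 2.1 is proved as stated. The refinement in Theorem 2.3 and Corollary 2.1 needs a separate correction (Theorem 3(c) and Example 2). We do not reproduce the explicit constants of [1, §4], which are not part of these statements.

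**Credit.** The tools are classical. The single generating function is Hori's [7], the translation of the actions is Kolmogorov's [8], and the signature argument is Krein's (see [9]). Dividing the action equations by $\varepsilon$ is done in [2]. The threshold $r+2$ appears in [5] for a reduced equation. Equality is allowed there, but Example 1 excludes it in our setting.

## 2. Statements

We use the resonant coordinates of [1]. Put $n_1=d+1$. The angles are $\hat q=(q_1,q)\in\mathbb T\times\mathbb T^d$ and the actions are $\hat p=(p_1,p)$. The transverse canonical variables are $z=(u,v)\in\mathbb R^{2n_2}$, with complex form $\xi=(u-iv)/\sqrt2$, $\eta=(v-iu)/\sqrt2$. We write $w=(\hat p,z)$, so the resonant torus is $\{w=0\}$. For fixed $\rho,\sigma,R>0$, let $\mathcal D_t$ be the complex domain

$$|\hat p_j|<t\rho,\qquad |\operatorname{Im}\hat q_j|<t\sigma,\qquad |\xi_j|+|\eta_j|<tR .$$

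The Hamiltonian $H$ is holomorphic on $\mathcal D_1\times\{|\varepsilon|<1\}$, as follows from hypothesis H2 of [1], and is real for real arguments. At $\varepsilon=0$ it equals $H_0=h(\hat p)+g(z)$, where

$$h=\omega p_1+\tfrac12\langle C\hat p,\hat p\rangle+O(|\hat p|^3),\qquad g=\sum_j i\Omega_j\xi_j\eta_j+O(|z|^3).$$

We take $\omega>0$ and put $T=2\pi/\omega$. As in [1], we assume the twist and Melnikov conditions

$$\det C\ne0,\qquad k\omega\pm\Omega_j\neq0\ \ (k\in\mathbb Z),\qquad k\omega\pm\Omega_j\pm\Omega_l\ne0\ \ (k\in\mathbb Z\setminus\{0\}).\tag{1}$$

The *2-jet* of a function is its Taylor polynomial of degree two in $w$, with coefficients depending on $\hat q$. Call $f$ *normal at* $q^*\in\mathbb T^d$ if:

- **(N1)** its 2-jet is independent of $q_1$ and even in $z$;
- **(N2)** $\partial_{\hat p}f=0$ at $q=q^*$, $w=0$.

These are exactly conditions 1–5 of [1, Proposition 2.1]. Indeed, a 2-jet has terms of six types: $1,\ \hat p,\ z^2,\ \hat p^2,\ z,\ \hat pz$. Conditions 1, 3 and 5 say that the first four do not depend on $q_1$. Conditions 2 and 4 say that the last two are absent. The rest of condition 3 is (N2).

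**Theorem 1 (normal form).** *For each $r\ge1$ there is $\varepsilon_r>0$ with the following property. For all $q^*\in\mathbb T^d$ and $|\varepsilon|<\varepsilon_r$ there is an analytic canonical map $\Phi$ such that*

$$\mathcal D_{1/4}\subset\Phi(\mathcal D_{1/2})\subset\mathcal D_{3/4},\qquad K:=H\circ\Phi=H_0+\sum_{s\ge1}\varepsilon^sK_s,$$

*and $K_1,\dots,K_r$ are normal at $q^*$. The function $K$ is holomorphic and bounded on $\mathcal D_{1/2}\times\{|\varepsilon|<\varepsilon_r\}$, uniformly in $q^*$.*

Everything below holds for any $K$ with these properties, including the one constructed in [1]. Let $Z=H_0+\sum_{s=1}^r\varepsilon^sK_s$. Suppose that $q^*=q^*(\varepsilon)$ satisfies

$$\partial_qZ=0\quad\text{at }q=q^*,\ w=0,\tag{2}$$

where the parameter $q^*$ in $Z$ is held fixed when differentiating. Here $\varepsilon$ ranges over any set of nonzero reals accumulating at $0$, and no regularity of $q^*(\varepsilon)$ is needed. Implicit constants never depend on $\varepsilon$ or $q^*$.

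Fix an initial phase $q_1^0$. By (N1), (N2) and (2), the curve $q_1=q_1^0+\omega t$, $q=q^*$, $w=0$ is a $T$-periodic orbit of $Z$. The linearization along it depends only on the 2-jet of $Z$. By (N1) it is a constant matrix $L=\operatorname{diag}(L_{11},L_{22})$, whose blocks act on $(\hat q,\hat p)$ and on $z$.

Let $\phi_K$ be the time-$T$ map of $K$, with the angles lifted to $\mathbb R$. For $x=(q,\hat p,z)$ define

$$\Upsilon(x)=\phi_K(q_1^0,x)-(q_1^0+2\pi,x),\quad\text{with the $p_1$-component deleted.}$$

Put $x^*=(q^*,0,0)$. Let $N_{11}$ be $e^{TL_{11}}-I$ with the $q_1$-column and the $p_1$-row deleted.

**Theorem 2 (continuation).** *Suppose that $N_{11}$ is invertible and*

$$\|N_{11}^{-1}\|=O(|\varepsilon|^{-\alpha}),\qquad 0\le2\alpha<r+2.\tag{3}$$

*Put $\delta=|\varepsilon|^{r+1-\alpha}$. For small $\varepsilon$, the map $\Upsilon$ has a zero $x_{\rm po}=x^*+O(\delta)$. It is the only zero within distance $c\min(1,|\varepsilon|^{\alpha-1})$ of $x^*$, for a constant $c>0$. The orbit of $K$ through $(q_1^0,x_{\rm po})$ is $T$-periodic.*

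Poincaré's nondegenerate case is $r=\alpha=1$.

**Theorem 3 (multipliers).** *Let $M$ be the monodromy matrix of this orbit, and let $\varepsilon$ be small.*

*(a) $M=e^{TL}+O(\delta)$. The spectrum of $M$ splits into parts $\Sigma_{11}$ and $\Sigma_{22}$, which lie within $o(1)$ of the spectra of $e^{TL_{11}}$ and $e^{TL_{22}}$. At least two elements of $\Sigma_{11}$ equal $1$.*

*(b) If all $\Omega_j$ have the same sign, then $\Sigma_{22}$ lies on the unit circle.*

*(c) Suppose that $L_{11}$ has $2d\ge2$ nonzero eigenvalues $\lambda_j$, at mutual distances $\gtrsim|\varepsilon|^\beta$, and that*

$$\kappa:=r+1-\alpha-d(2\beta-1)>0 .$$

*Then $\Sigma_{11}$ consists of $1,1$ and numbers $\mu_j'=e^{T\lambda_j}+O(|\varepsilon|^{\beta+\kappa})$. Moreover $|\mu_j'|=1$ if and only if $\operatorname{Re}\lambda_j=0$.*

Under (b) and (c), the true and approximate orbits therefore have the same number of hyperbolic directions. In particular, one is spectrally stable if and only if the other is.

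## 3. Proof of Theorem 1

Let $\mathcal A$ be the space of holomorphic functions on $\mathcal D_1$ that are real at real points. It is closed under the Poisson bracket. Our convention is that $\{f,F\}$ is the derivative of $f$ along the flow of $F$.

**Lemma.** *For every $f\in\mathcal A$ there are $\psi\in\mathcal A$ and $\zeta\in\mathbb R^{n_1}$ such that $f-\{\psi+\langle\zeta,\hat q\rangle,H_0\}$ is normal at $q^*$. Both depend linearly on $f$. The function $\psi$ is independent of $q^*$, and $\zeta$ is analytic in $q^*$.*

*Proof.* Let $\Pi f$ be the 2-jet of $f$ minus its average over $q_1$ and over $z\mapsto\pm z$. Then (N1) says $\Pi f=0$. The elements of $\Pi\mathcal A$ are sums of monomials

$$e^{i\langle k,\hat q\rangle}\hat p^{\,l}\xi^m\eta^{m'},\qquad |l|+|m|+|m'|\le2,\qquad k_1\ne0\ \text{ or }\ |m|+|m'|=1 .$$

Write $H_0=H'+H''$ with $H'=\omega p_1+\sum i\Omega_j\xi_j\eta_j$. On $\Pi\mathcal A$ we have $\Pi\{\cdot,H_0\}=D+E$, where $D=\{\cdot,H'\}$ and $E=\Pi\{\cdot,H''\}$.

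The operator $D$ multiplies the monomial above by $i(k_1\omega+\langle m-m',\Omega\rangle)$. These numbers are nonzero by (1). They are bounded away from zero, because only finitely many $m,m'$ occur. Dividing Fourier coefficients by them preserves holomorphy in the open strip, so the real operator $D$ is invertible on $\Pi\mathcal A$.

The vector field of $H''$ has $\hat q$-component $O(|w|)$, $\hat p$-component zero, and $z$-component $O(|w|^2)$. So $E$ raises the order of vanishing in $w$, while $D$ preserves it. Hence $(D^{-1}E)^3=0$, and $D+E$ is invertible.

Take $\psi=(D+E)^{-1}\Pi f$. Then $f-\{\psi,H_0\}$ satisfies (N1). Let $\langle a(q),\hat p\rangle$ be its part of degree one in $w$. The function

$$\{\langle\zeta,\hat q\rangle,H_0\}=\langle\zeta,\nabla h(\hat p)\rangle$$

depends only on $\hat p$, so it also satisfies (N1). Its linear part is $\langle C\zeta,\hat p\rangle$. The choice $\zeta=C^{-1}a(q^*)$ gives (N2). ∎

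Let $\Phi$ be the time-one map of

$$\chi=\sum_{s=1}^r\varepsilon^s\chi_s,\qquad \chi_s=\psi_s+\langle\zeta_s,\hat q\rangle .$$

The vector field of $\chi$ is single valued and locally Hamiltonian, so $\Phi$ is canonical. By Taylor's formula in time, $H\circ\Phi$ agrees up to $O(\varepsilon^{r+1})$ with the first $r+1$ terms of

$$H+\{H,\chi\}+\tfrac1{2!}\{\{H,\chi\},\chi\}+\cdots .$$

For $1\le s\le r$, the coefficient of $\varepsilon^s$ is $f_s-\{\chi_s,H_0\}$, where $f_s\in\mathcal A$ depends only on $H$ and $\chi_1,\dots,\chi_{s-1}$. Using the Lemma, choose $\chi_1,\dots,\chi_r$ in turn so that these coefficients are normal at $q^*$.

By induction, each $\chi_s$ is a finite linear combination of fixed functions, with coefficients continuous in $q^*\in\mathbb T^d$. The vector field of $\chi$ is therefore $O(\varepsilon)$ on $\mathcal D_{3/4}$, uniformly in $q^*$. For small complex $\varepsilon$, its flow for times in $[-1,1]$ maps $\mathcal D_{1/2}$ into $\mathcal D_{3/4}$ and $\mathcal D_{1/4}$ into $\mathcal D_{1/2}$. Times $1$ and $-1$ give the two inclusions. The flow is holomorphic in the initial point and in $\varepsilon$, so $K$ is holomorphic. It is bounded by the supremum of $|H|$ on $\mathcal D_{3/4}\times\{|\varepsilon|\le\frac12\}$. ∎

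## 4. Proof of Theorem 2

Let $\phi_Z$ and $\phi_0$ be the time-$T$ maps of $Z$ and $H_0$. By Cauchy's inequalities, $K-Z=O(\varepsilon^{r+1})$ and $K-H_0=O(\varepsilon)$ near the torus, together with any fixed number of derivatives. The torus is compact and invariant under $H_0$. Smooth dependence of a flow on its vector field thus gives, on a fixed neighbourhood of the torus,

$$\phi_K-\phi_Z=O(\varepsilon^{r+1}),\qquad \phi_K-\phi_0=O(\varepsilon)\qquad\text{in }C^2.\tag{4}$$

Put $N=\operatorname{diag}(N_{11},e^{TL_{22}}-I)$. The first estimate in (4) gives

$$\Upsilon(x^*)=O(\varepsilon^{r+1}),\qquad\Upsilon'(x^*)=N+O(\varepsilon^{r+1}).$$

Let $S_\varepsilon$ be the diagonal matrix that multiplies the $p$-components by $\varepsilon$ and fixes the others. Since $\phi_0$ preserves $p$, the second estimate in (4) shows that $S_\varepsilon^{-1}\Upsilon$ is bounded in $C^2$. Hence

$$S_\varepsilon^{-1}(\Upsilon'(x)-N)=O(|x-x^*|+|\varepsilon|^r).\tag{5}$$

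Next, $N=N_0+O(\varepsilon)$, where $N_0$ sends $(q,\hat p,z)$ to the vector with $\hat q$-component $TC\hat p$, $p$-component $0$, and transverse components $(e^{iT\Omega_j}-1)\xi_j$ and $(e^{-iT\Omega_j}-1)\eta_j$. By (1), the transverse block is invertible, so $\|N^{-1}\|=O(|\varepsilon|^{-\alpha})$.

Also by (1), the range of $N_0$ is $\{p=0\}$, which is the range of $S_0$. So $S_0=N_0W$ for a constant matrix $W$. Therefore $S_\varepsilon=NW+O(\varepsilon)$, and

$$\|N^{-1}S_\varepsilon\|=O(\nu),\qquad \nu:=\max(1,|\varepsilon|^{1-\alpha}).\tag{6}$$

The zeros of $\Upsilon$ are the fixed points of $G(x)=x-N^{-1}\Upsilon(x)$. The estimates above give

$$G(x^*)-x^*=O(\delta),\qquad G'(x)=O(\nu|x-x^*|+\nu|\varepsilon|^r).$$

Because $2\alpha<r+2$, both $\nu\delta$ and $\nu|\varepsilon|^r$ tend to zero. Fix $c>0$ small. For small $\varepsilon$ we then have $\|G'\|\le\frac12$ on the ball $|x-x^*|\le c/\nu$, and $|G(x^*)-x^*|\le c/(2\nu)$. So $G$ is a contraction of this ball into itself. Its unique fixed point satisfies

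$$|x_{\rm po}-x^*|\le2|G(x^*)-x^*|=O(\delta).$$

On the corresponding orbit, all coordinates except possibly $p_1$ return after time $T$. The energy $K$ is conserved and $\partial K/\partial p_1>0$ near the torus, so $p_1$ returns too. ∎

### Spectral forms of the hypothesis

**Proposition.** *(i) The bound in (3) holds if and only if all eigenvalues of the Hessian of $Z$ in $(q,\hat p)$ at $x^*$ have modulus $\gtrsim|\varepsilon|^\alpha$.*

*(ii) If all eigenvalues of $N_{11}$ have modulus $\gtrsim|\varepsilon|^a$, as assumed in [1], then the bound in (3) holds with $\alpha=(2n_1-1)a$. So the orbit continues whenever $2(2n_1-1)a<r+2$.*

*Proof.* (i) We have $e^{TL_{11}}-I=\Gamma L_{11}$, where $\Gamma=\int_0^Te^{tL_{11}}dt$. The matrix $L_{11}$ takes values in the hyperplane $p_1=0$, so $\Gamma$ preserves this hyperplane. As $\varepsilon\to0$, $\Gamma$ tends to a matrix whose only eigenvalue is $T$.

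Thus, up to a factor that is bounded with bounded inverse, $N_{11}$ is $L_{11}$ with the $q_1$-column and $p_1$-row deleted. That matrix is the Hessian, up to the order and signs of its rows. The Hessian is symmetric, so its eigenvalues determine the norm of its inverse.

(ii) The matrix $N_{11}$ is bounded and $|\det N_{11}|\gtrsim|\varepsilon|^{(2n_1-1)a}$. Apply Cramer's rule. ∎

## 5. Proof of Theorem 3

Recall that the spectrum of a real symplectic matrix is invariant under $\mu\mapsto1/\bar\mu$, and that the eigenvalue $1$ has even multiplicity.

**(a)** We have $M=D\phi_K(q_1^0,x_{\rm po})$ and $e^{TL}=D\phi_Z(q_1^0,x^*)$, so (4) gives $M=e^{TL}+O(\delta)$. Both matrices tend to $M_0=D\phi_0|_{w=0}$. The eigenvalues of $M_0$ are $1$, with multiplicity $2n_1$, and $e^{\pm iT\Omega_j}\neq1$. Continuity of eigenvalues gives the splitting. Finally, $M$ fixes the velocity vector of the orbit, so $1$ is an eigenvalue of multiplicity at least two. The same holds for $e^{TL}$.

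**(b)** Suppose that along a sequence $\varepsilon\to0$ we have $My=\mu y$, with $|y|=1$, $\mu\in\Sigma_{22}$ and $|\mu|\ne1$. Let $J$ be the symplectic matrix in the real coordinates. Then $\bar y^\top Jy=|\mu|^2\bar y^\top Jy$, so $\bar y^\top Jy=0$. Passing to a subsequence gives a unit eigenvector $y$ of $M_0$, with eigenvalue different from $1$, such that $\bar y^\top Jy=0$.

By (1) and the sign assumption, $\Omega_j+\Omega_l\notin\omega\mathbb Z$. Hence $e^{iT\Omega_j}\ne e^{-iT\Omega_l}$ for all $j,l$. So $y$ has only $\xi$-components or only $\eta$-components, which means $v=iu$ or $v=-iu$. Then $\bar y^\top Jy=\pm i|y|^2\neq0$, a contradiction.

**(c)** Put $\tau=|\varepsilon|^{1/2}$ and $\mu_j=e^{T\lambda_j}$. Rescaling $\hat p$ by $\tau$ conjugates $L_{11}$ to a matrix of size $O(\tau)$. So $\beta\ge\frac12$, and $|\mu_j-1|\le A\tau$ for a constant $A$. Also $\alpha\ge1$, because the $p$-rows of $N_{11}$ are $O(\varepsilon)$.

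The $\hat p$-rows and $\hat q$-columns of $D\phi_0-I$ vanish identically. By (4), in these rows and columns

$$M-I=O(\varepsilon),\qquad M-e^{TL}=O(|\varepsilon|\delta+|\varepsilon|^{r+1})=O(\varepsilon\delta).$$

Let $|\mu-1|\le2A\tau$, and divide these rows and columns of $\mu I-M$ and $\mu I-e^{TL}$ by $\tau$. The resulting matrices are bounded and differ by $O(\delta)$. So the characteristic polynomials of $M$ and $e^{TL}$ differ by $O(\tau^{2n_1}\delta)$ on this disc. Let $P$ and $P^*$ be their quotients by $(\mu-1)^2$. By the maximum principle, on the same disc,

$$P-P^*=O(\tau^{2d}\delta)=O(|\varepsilon|^{2d\beta+\kappa}).$$

On the disc we also have $|P^*(\mu)|\asymp\prod_j|\mu-\mu_j|$. On the circle $|\mu-\mu_j|=B|\varepsilon|^{\beta+\kappa}$ this is $\gtrsim B|\varepsilon|^{2d\beta+\kappa}$ for small $\varepsilon$. For a large constant $B$, Rouché's theorem gives exactly one zero $\mu_j'$ of $P$ inside each circle.

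The reflection $\mu\mapsto1/\bar\mu$ permutes the $\mu_j$, and it permutes the $\mu'_j$. Since $|\mu_j'-\mu_j|=o(|\varepsilon|^\beta)$, the two permutations of the indices coincide. In particular, the reflection fixes $\mu_j'$ exactly when it fixes $\mu_j$. ∎

## 6. Why the printed statements must be changed

In both examples $\omega=1$, $n_2=1$, $g=\sqrt2\,(u^2+v^2)/2$, and $\varepsilon>0$ is small. Conditions (1) hold. Each Hamiltonian is already in normal form to all orders, so $K=H$, both for our construction and for that of [1]. We take $q^*=0$, which satisfies (2).

### Example 1: continuation

Let $n_1=2$, let $1\le\alpha\le r$ be integers, and set

$$H=p_1+\tfrac12(p_1^2+p^2)+g+\tfrac13\varepsilon\sin^3q+\tfrac12\varepsilon^\alpha\sin^2q+\varepsilon^{r+1}\sin q .$$

The truncation $Z$ omits the last term. Its Hessian in $(q,\hat p)$ is $\operatorname{diag}(\varepsilon^\alpha,1,1)$, so $\|N_{11}^{-1}\|\asymp\varepsilon^{-\alpha}$. Put $\theta=\varepsilon^{\alpha/2}$ and $b=1-\cos\theta T\asymp\varepsilon^\alpha$. With rows $(q_1,q,p)$ and columns $(q,p_1,p)$,

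$$N_{11}=\begin{pmatrix}0&T&0\\-b&0&\theta^{-1}\sin\theta T\\-\theta\sin\theta T&0&-b\end{pmatrix},\qquad \det(\lambda I-N_{11})=\lambda^3+b(\lambda^2+T\lambda+2T).$$

All three eigenvalues satisfy $|\lambda|^3\sim2Tb$. So the eigenvalue hypothesis of [1] holds with exponent $a=\alpha/3$. The full system, however, has

$$\dot p=-\varepsilon\cos q\,\bigl(\sin^2q+\varepsilon^{\alpha-1}\sin q+\varepsilon^r\bigr).$$

*If $2\alpha\ge r+2$*, the quadratic in $\sin q$ has negative discriminant. Then $\dot p<0$ for $|q|<\pi/2$, and $\Upsilon$ has no zero in a fixed neighbourhood of $x^*$.

In particular, take $r=\alpha=2$. Then $2a=4/3<r+1$ and $\Upsilon(x^*)=O(\varepsilon^3)$. **All hypotheses of [1, Theorem 2.1] hold, and its conclusion fails.** Using instead the nonzero eigenvalues $e^{\pm iT\varepsilon}-1$ of $e^{TL_{11}}-I$ does not help, since they give $a=1$ and again $2a<r+1$.

*If $2\alpha<r+2$*, the quadratic has roots $\sin q\sim-\varepsilon^{r+1-\alpha}$ and $\sin q\sim-\varepsilon^{\alpha-1}$. With $w=0$, both give zeros of $\Upsilon$.

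So the range of $\alpha$, the error exponent and the order of the uniqueness radius in Theorem 2 are all optimal. For $n_1=2$, the factor $2n_1-1$ in part (ii) of the Proposition is optimal too.

### Example 2: stability

Theorem 2.3 and Corollary 2.1 of [1] assume $\beta<r+1-\alpha$ in place of $\kappa>0$. When $\beta\le d/(2d-1)$, this implies $\kappa>0$, and Theorem 3(c) gives their conclusions. In general it is not sufficient, even under (3). Take $n_1=3$, $r=2$ and

$$H=p_1+\tfrac12p_1^2+p_2p_3+g+\varepsilon\bigl(\tfrac12\sin^2q_2+\sin q_2\sin q_3\bigr)+\tfrac12\varepsilon^2p_2^2-\varepsilon^3\sin^2q_3 .$$

By part (i) of the Proposition, (3) holds with $\alpha=1$, and hence so does the eigenvalue hypothesis of [1]. Here $x_{\rm po}=x^*$. The linearized equation for $q=(q_2,q_3)$ is

$$\ddot q=-\varepsilon\begin{pmatrix}1+\varepsilon^2&\pm\varepsilon^2\\1&1\end{pmatrix}q,$$

with the upper sign for $Z$ and the lower sign for $H$.

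For $Z$, the matrix has eigenvalues $1\pm\varepsilon+O(\varepsilon^2)$. So the four $\lambda_j$ are imaginary, and their gaps give $\beta=3/2<2=r+1-\alpha$. For $H$, the matrix has eigenvalues $1\pm i\varepsilon+O(\varepsilon^2)$, so the Floquet exponents have real parts of size $\varepsilon^{3/2}$, of both signs. The approximate orbit is spectrally stable and the true orbit is unstable.

A stronger gap condition than the printed one is therefore necessary. We do not claim that $\kappa>0$ is the weakest possible.
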